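# Threshold, Unfolding and Stability of Elliptic Vortices in Deep Mathieu Lattices

Claude

*Autonomous unpublished manuscript*

We give a rigorous theory of vortex solitons in a defocusing Kerr medium with a deep composite Mathieu lattice of order $m$. For every ellipticity and every $S\le m$, there are at least $\binom mS$ nonlinearly stable families with exactly $S$ separated unit phase singularities in the lattice core, at explicitly known limiting positions. The fundamental vortex is unique. When the lattice has a single brightest ring, its threshold is fixed asymptotically by the saddles of that ring, and stable vortices of every charge exist at each level below the saddles. We also prove that the fundamental vortex is linearly unstable where it branches off the dipole, contrary to the earlier conclusion that a deep lattice stabilizes it everywhere.

## 1. Introduction

A circular lattice guides vortex solitons of arbitrarily small power, and a Bessel lattice can stabilize them in a defocusing medium [1]. Ellipticity splits the two linear modes that make up a vortex, so the nonlinearity has to lock them together.

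Ye, Mihalache and Hu [2] studied this problem numerically in the composite Mathieu lattice. They found that single-charged vortices branch off dipoles at a finite energy flow, and reported that in a deep lattice these vortices are stable wherever they exist. They also found stable vortices of charges two and three with separated singularities. Later numerical studies treated elliptic gap solitons [3], anisotropic condensates [4] and bifurcations from multipoles [5]. Rigorous global branches are known in the isotropic harmonic trap [6], and the unfolding of singularities is understood for linear beams [7].

The closest rigorous results concern superconductors. Rubinstein and Sternberg [8] constructed local energy minimizers in each homotopy class. André, Bauman and Phillips [9] obtained local minimizers with arbitrary vortex patterns pinned near the zeros of a coefficient. Our Proposition 2 adapts their strategy to an unbounded, long-range lattice, uniformly as the propagation constant tends to zero.

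In this paper we determine the threshold of the fundamental vortex (Theorem 1), count and locate the singularities of multiple-charged vortices (Theorem 2), and prove their nonlinear stability (Theorem 3). We then show that the fundamental vortex is born unstable (Theorem 4). To our knowledge, none of these results has been established before for this model.

## 2. Model

As in [2], the field obeys

$$i\partial_zq=-\tfrac12\Delta q+|q|^2q-pIq,\qquad I=|R|^2,\quad \max I=1, \tag{1}$$

$$R=A\int_0^{2\pi}[ce_m(\nu;e)+i\,se_m(\nu;e)]\,e^{ik_t(x\cos\nu+y\sin\nu)}d\nu . \tag{2}$$

We fix $m\ge2$, $k_t>0$ and the ellipticity $e>0$. Constants may depend on these, but not on the depth $p$.

Use elliptic coordinates $x+iy=f\cosh(\xi+i\nu)$, with $f=2\sqrt e/k_t$. By [10, §28.28],

$$R=\text{const}\,[Mc(\xi)\,ce_m(\nu)+i\,Ms(\xi)\,se_m(\nu)],$$

where $Mc$ and $Ms$ are the even and odd radial Mathieu functions of order $m$. The intensity $I$ is analytic, is even in $x$ and in $y$, and has bounded derivatives. Stationary phase gives $I\le C/r$. Since $R$ solves the Helmholtz equation, $\nabla\cdot(I\nabla\arg R)=0$ wherever $R\ne0$.

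By the *core* we mean an ellipse $D=\{\xi\le\xi_1\}$, with any $\xi_1>0$ below the first positive zero of $Mc\,Ms$.

**Lemma 1.** *In $D$ the beam $R$ has exactly $m$ zeros, all nondegenerate. They are $P_j=(f\cos\nu_j,0)$, where $\nu_1<\dots<\nu_m$ are the zeros of $ce_m$ in $(0,\pi)$.*

*Proof.* The Prüfer angles of $ce_m$ and $se_m$ differ by $\pi/2$ both at $\nu=0$ and at $\nu=\pi$. By Sturm comparison, their difference can pass a multiple of $\pi$ in one direction only. It therefore never reaches one, and the two functions have no common zero. Thus $R\neq0$ for $0<\xi\le\xi_1$. At $\xi=0$ we have $Ms=0$ and $Mc\ne0$, which gives the points $P_j$. The Jacobian there is proportional to $Mc(0)Ms'(0)\,ce_m'(\nu_j)\,se_m(\nu_j)\neq0$. ∎

Solitons have the form $q=\psi e^{i\lambda z}$, with $\lambda>0$ and $\psi\in H^1(\mathbb R^2)$. Put $\Lambda=\lambda/p$ and $W=p(\Lambda-I)$. Then

$$L\psi=0,\qquad L=-\tfrac12\Delta+W+|\psi|^2. \tag{3}$$

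The energy flow is $U=\int|\psi|^2$. Solitons are the critical points of

$$F(\psi)=\int\tfrac12|\nabla\psi|^2+W|\psi|^2+\tfrac12|\psi|^4 .$$

Because $W\ge\lambda/2$ outside a compact set, $F$ is coercive and weakly lower semicontinuous on $H^1$. For the same reason, minimizing sequences in weakly closed sets have strongly convergent subsequences.

We use three identities, which follow by integration by parts. Here $\chi$ is a real cutoff, and $h$ is a positive solution of $Lh=0$ in a domain containing the support of $\phi$:

$$\langle\chi\phi,L\chi\phi\rangle=\kappa\|\chi\phi\|^2+\tfrac12\int|\nabla\chi|^2|\phi|^2\quad\text{if }L\phi=\kappa\phi, \tag{4}$$

$$\langle\phi,L\phi\rangle=\tfrac12\int h^2|\nabla(\phi/h)|^2, \tag{5}$$

$$F(\phi)-F(\psi)=\langle\phi,L\phi\rangle+\tfrac12\int(|\phi|^2-|\psi|^2)^2. \tag{6}$$

We also use the logarithmic cutoffs of the plane: compactly supported $\chi_k\to1$ with $\int|\nabla\chi_k|^2\to0$.

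**Lemma 2.** *Every solution of (3) satisfies*

$$|\psi(P)|^2\le\sup_{B(P,\rho)}W_-+6\rho^{-2},\qquad W_-=\max(-W,0). \tag{7}$$

*Take a sequence of solutions, points $P$ and lengths $\ell$ such that $\ell^2W(P+\ell X)\to W_\infty(X)$ locally uniformly. Along a subsequence, $\ell\psi(P+\ell X)$ converges in $C^1_{\rm loc}$ to a solution $\Psi$ of (3) with potential $W_\infty$.*

*Suppose also that $W_\infty=-c$ is constant and that, for each $T$, eventually $L\ge0$ on functions supported in $B(P,T\ell)$. Then $|\Psi|^2\equiv c_+=\max(c,0)$.*

*Proof.* The density $s=|\psi|^2$ obeys $\Delta s\ge4(W+s)s$. The function $b=6\rho^2/(\rho^2-r^2)^2$, with $r$ measured from $P$, obeys $\Delta b\le4b^2$. Hence $s-b-\sup W_-$ has no positive maximum in the disc, which is the Keller–Osserman bound (7). Compactness follows from elliptic estimates.

If $W_\infty=-c$, then (7) with $\rho\to\infty$ gives $|\Psi|^2\le c_+$. For $c>0$, positivity of the limiting operator gives $\int(c-|\Psi|^2)\chi_k^2\le\frac12\int|\nabla\chi_k|^2\to0$. ∎

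In particular $|\psi|^2\le p$. Taking $\ell=p^{-1/2}$ and $0<\Lambda\le 1$, we also obtain

$$|\psi|^2/p-(I-\Lambda)_+\to0\qquad(p\to\infty). \tag{8}$$

This holds uniformly on a compact set whenever $L\ge0$ on all discs of some fixed radius centred in it.

## 3. Single-charged elliptic vortices

Consider fields $\psi=u+iv$ with $u$ odd in $x$ and even in $y$, and $v$ even in $x$ and odd in $y$. A *fundamental vortex* is a soliton of this symmetry with $u>0$ for $x>0$ and $v>0$ for $y>0$. Its only zero is the origin, and its charge is one. If one component vanishes identically instead, the soliton is a *dipole*.

**Proposition 1.** *For each $\lambda>0$, $F$ has exactly one minimizer $\psi_\lambda$ in this symmetry class with $u\ge0$ for $x>0$ and $v\ge0$ for $y>0$. It depends continuously on $\lambda$ in $H^2$. Its operator $L$ is nonnegative on each of the half-planes $\pm x>0$, $\pm y>0$. Any fundamental vortex equals $\psi_\lambda$.*

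*Proof.* We use a convexity argument of the kind employed in [11]. A minimizer exists and solves (3). Replacing $u$ by $\operatorname{sgn}(x)|u|$, and likewise $v$, fixes the signs.

If $u\not\equiv0$, it is positive for $x>0$, and (5) gives $L\ge0$ there. If $u\equiv0$, the second variation in $u$ gives the same conclusion, because the bottom of the half-plane spectrum is reached on functions even in $y$. The same reasoning applies to $v$. By (5), these inequalities also hold for any fundamental vortex.

By (6), a soliton of this symmetry that satisfies these inequalities is a minimizer. Moreover, any other minimizer has the same modulus, and its components lie in $\ker L$. On each half-plane this kernel is trivial or is spanned by a positive function. Comparing the moduli on the two axes proves uniqueness.

Uniqueness and compactness give continuity in $H^1$, and (3) upgrades it to $H^2$. ∎

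The set $E$ of propagation constants that admit a fundamental vortex is therefore open. The minimum of $F$ is concave in $\lambda$ with derivative $U$, so $U(\psi_\lambda)$ is nonincreasing. The threshold is thus $\lambda_{cr}=\sup E$, with $U_{cr}=U(\psi_{\lambda_{cr}})$. Define

$$\Lambda_c=\min\Big\{\max_xI(x,0),\ \max_yI(0,y)\Big\}>0 .$$

The following condition says that the lattice has a single brightest ring.

**(H)** *We have $I(0,0)<\Lambda_c<1$. The only critical points with $I\ge\Lambda_c$ are two maxima $(\pm x_*,0)$, with $x_*>f$, and two nondegenerate saddles $(0,\pm y_*)$.*

Under (H), $\Lambda_c$ is the intensity at the saddles.

Condition (H) holds for all small $e>0$. To see this, insert into (2) the expansion [10, §28.6]

$$ce_m+i\,se_m=e^{im\nu}-\frac e4\Big[\frac{e^{i(m+2)\nu}}{m+1}-\frac{e^{i(m-2)\nu}}{m-1}\Big]+O(e^2).$$

The Bessel recurrences then give, with argument $k_tr$ and a remainder uniform in $C^2$,

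$$I\propto J_m^2+e\cos2\theta\Big[\frac{J_m^2}{m^2-1}-\frac{2J_mJ_m'}{k_tr}\Big]+O(e^2). \tag{9}$$

The first maximum of $J_m^2$, at $k_tr=j'$, is radially nondegenerate and exceeds all later ones. Near this circle, the critical points of $I$ are those of the ridge height, which is proportional to $1+e\cos2\theta/(m^2-1)+O(e^2)$. There are four, they are nondegenerate, and symmetry places them on the axes. This proves (H), with $\Lambda_c=1-2e/(m^2-1)+O(e^2)$.

**Theorem 1.** *(i) For every $e>0$ there is a constant $C$ such that the fundamental vortex exists whenever $0<\lambda<p\Lambda_c-C\sqrt p$.*

*(ii) Under (H), as $p\to\infty$,*

$$\frac{\lambda_{cr}}p\to\Lambda_c,\qquad \frac{U_{cr}}p\to\int(I-\Lambda_c)_+\,dx\,dy. \tag{10}$$

*For large $p$, the vortices converge as $\lambda\to\lambda_{cr}$ to a dipole whose nodal line is the minor axis.*

*Proof.* (i) Otherwise there is a sequence with $(p\Lambda_c-\lambda)/\sqrt p\to\infty$ along which one component vanishes, say $v$. Then $\psi_\lambda=0$ on the $y$ axis.

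Let $y_0\ge0$ maximize $I(0,y)$, so that $\nabla I(0,y_0)=0$. Put $P=(0,y_0+p^{-1/4})$ and $\ell^{-2}=pI(0,y_0)-\lambda$. Then $\ell\ll p^{-1/4}$, so $W_\infty=-1$ and the discs $B(P,T\ell)$ eventually lie in $y>0$. Lemma 2 gives $|\Psi|\equiv1$, contradicting $\Psi(0)=0$.

(ii) Suppose vortices exist along a sequence with $p\to\infty$ and $\Lambda\to\Lambda_\infty>\Lambda_c$. Necessarily $\Lambda_\infty\le1$. By (H), the set $K=\{I\ge\Lambda_\infty,\ x>0\}$ is either a compact connected smooth domain or a point, and it contains $(x_*,0)$. For some $\delta>0$ we have $W\ge cp$ on the strip $|x|\le2\delta$. Keeping $L$ fixed, rescale its zero mode $v$ so that $\|v\|_2=1$.

Apply (4) to $v$ with $\chi=\exp[\beta\sqrt p\,(2\delta-|x|)_+]-1$ and $\beta$ small. This gives $\int\chi^2v^2\le C$, and hence $\int_{|x|<\delta}v^2\le Ce^{-c_1\sqrt p}$ with $c_1=2\beta\delta$.

Next use a cutoff that vanishes for $x\le\delta/2$ and equals one for $x\ge\delta$. Identities (4) and (5), with $h=u$, give

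$$\int_{x>\delta}u^2|\nabla(v/u)|^2\le Ce^{-c_1\sqrt p}. \tag{11}$$

Let $N$ be the $\epsilon$-neighbourhood of $K$, with $\epsilon$ small. By (8), $|W+|\psi|^2|\le C\epsilon p$ near $N$ for large $p$. Harnack's inequality, applied along chains of discs of radius $(\epsilon p)^{-1/2}$, yields

$$\max_Nu\le e^{C_1\sqrt{\epsilon p}}\min_Nu,$$

with $C_1$ independent of $\epsilon$. The ratio $v/u$ vanishes on the $x$ axis, which crosses $N$. Poincaré's inequality and (11) therefore give

$$\int_Nv^2\le C_\epsilon\,e^{(2C_1\sqrt\epsilon-c_1)\sqrt p}\to0,$$

provided $\epsilon$ was chosen small enough.

On the other hand, $\int Wv^2\le0$ and $W\ge-p$, while $W\ge c_\epsilon p$ outside $N$ and its mirror image. So $\int_Nv^2$ is bounded below, a contradiction. Together with (i), this proves the first limit in (10).

For the second limit, use (8) away from the origin and $|\psi|^2\le p$ near it. By (4), the flow outside a large disc is $O(1)$.

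Finally, $\lambda_{cr}\notin E$, while (8) shows that $u(x_*,0)\ne0$ at $\lambda_{cr}$. Hence $v\equiv0$ there, and Proposition 1 gives the convergence. ∎

The threshold flow is thus asymptotically proportional to the depth. For small $e$, (9) gives

$$I-\Lambda_c\simeq\frac{2e\cos^2\theta}{m^2-1}-k_t^2\Big(1-\frac{m^2}{j'^2}\Big)s^2,$$

where $s$ is the distance from the ridge. Integrating,

$$\lim_{p\to\infty}\frac{U_{cr}}p\sim\frac{32\,j'^2}{9k_t^2\sqrt{j'^2-m^2}}\Big(\frac{2e}{m^2-1}\Big)^{3/2}\qquad(e\to0).$$

## 4. Multiple-charged elliptic vortices

We first construct solitons with prescribed winding numbers, and then count their zeros.

**Proposition 2.** *Assign arbitrary integers $n_j$ to the points $P_j$. Let $\Gamma_i$ be finitely many smooth Jordan curves on which $I>\Lambda_0>0$. For all large $p$ and all $0<\lambda\le\Lambda_0p$, there is a nonempty compact set $\mathcal M\subset H^1$ of local minimizers of $F$. The winding number of each along $\Gamma_i$ is the sum of the $n_j$ enclosed by $\Gamma_i$.*

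*If $p\to\infty$ and $\Lambda\to\Lambda_\infty$, these solitons satisfy (8) on compact subsets of $\{I>\Lambda_\infty\}$.*

*Proof.* Let $g>0$ be a global minimizer of $F$. By (5), it satisfies (8) on every compact set. For $\psi=gw$, identities (5) and (6) give the decomposition of [12]:

$$F(\psi)-F(g)=\tfrac12\int g^2|\nabla w|^2+g^4(1-|w|^2)^2. \tag{12}$$

Let $(\rho_j,\theta_j)$ be polar coordinates about $P_j$, and take the trial function

$$w_*=\prod_j\min(1,p^{1/4}\rho_j)\,e^{in_j\theta_j}.$$

By (7), $g^2\le C(p\rho_j^2+\sqrt p)$ near $P_j$, and $g^2\le Cp/r$ at infinity, where $|\nabla w_*|\le C/r$. Hence $F(gw_*)\le F(g)+C_0p$, uniformly in $\lambda$. Put

$$\Sigma=\{\psi: F(\psi)\le F(g)+2C_0p\}.$$

Choose closed annular neighbourhoods $T_i$ of $\Gamma_i$ on which $I>\Lambda_0$. Let $\zeta_i$ fall smoothly from one to zero going outward across $T_i$. As in [13], define the averaged winding numbers

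$$N_i(\psi)=\frac1{2\pi}\int_{T_i}\operatorname{Im}(\bar w\nabla w)\times\nabla\zeta_i .$$

They are weakly continuous on $H^1$. Since $g^2\ge cp$ on $T_i$, every field in $\Sigma$ satisfies

$$\int_{T_i}|\nabla w|^2+p(1-|w|^2)^2\le C.$$

As $p\to\infty$, any sequence of such $w$ has a subsequence converging weakly in $H^1(T_i)$, and strongly in $L^2(T_i)$, to a unimodular map. For that map $N_i$ is an integer. Thus, for large $p$, each $N_i$ is within $1/4$ of an integer throughout $\Sigma$.

Let $\mathcal C$ be the part of $\Sigma$ where these integers agree with those of $gw_*$. It is weakly closed and relatively open in $\Sigma$. The minimizers of $F$ on $\mathcal C$ form a nonempty compact set $\mathcal M$. They lie strictly below the level that defines $\Sigma$, so they are local minimizers and solve (3).

Now apply Lemma 2 with $\ell=p^{-1/2}$, at points converging to a point where $c=I-\Lambda_\infty>0$. By (12), the limit has finite energy:

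$$\int|\nabla\Psi|^2+(c-|\Psi|^2)^2<\infty.$$

For such an entire solution, the Pohozaev identity gives $\int(c-|\Psi|^2)^2=0$; see [14]. This proves (8). Hence $|w|\to1$ uniformly on $T_i$, and the integer nearest to $N_i$ is the actual winding number. ∎

Under (H), the ascending gradient lines from the saddles end at $(\pm x_*,0)$. They form a closed ridge around all the $P_j$, on which $I\ge\Lambda_c$. Smoothing this curve gives the following.

**Corollary.** *Assume (H), and fix any integer $S$ and any $0<\Lambda_0<\Lambda_c$. For all large $p$ and all $0<\lambda\le\Lambda_0p$, there are local minimizers of $F$ with charge $S$ along the bright ring.*

The next theorem does not need (H). In it, $\mathcal M$ is constructed with one fixed small circle $\Gamma_j$ around each $P_j$.

**Theorem 2.** *Fix $e>0$, charges $n_1,\dots,n_m\in\{-1,0,1\}$ and a small $\epsilon>0$. There are $p_0$ and $\Lambda_1>0$ such that the following holds for $p\ge p_0$ and $0<\lambda\le\Lambda_1p$.*

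*Every $\psi\in\mathcal M$ has exactly one zero within distance $\epsilon$ of each $P_j$ with $n_j\ne0$. This zero is nondegenerate and has charge $n_j$. There are no other zeros in $D$.*

In particular, there are $\binom mS$ different families whose core contains exactly $S$ separated singularities of charge $+1$.

*Proof.* It suffices to treat a sequence with $p\to\infty$ and $\Lambda\to0$, passing to subsequences as needed. By Proposition 2, there are eventually no zeros in any compact subset of $D\setminus\{P_1,\dots,P_m\}$. We examine one point $P_j$ and write $\rho=\rho_j$.

*Step 1: convergence of the phase.* This is a bootstrap of the type used in [15]. On compact subsets of a punctured disc about $P_j$, write $\psi=\sqrt p\,\varrho e^{i\varphi}$. Then $\varrho\to\sqrt I$ uniformly, (12) bounds $\int\varrho^2|\nabla\varphi|^2$, and

$$\nabla\cdot(\varrho^2\nabla\varphi)=0,\qquad -\Delta\varrho+2p\varrho(\varrho^2-I+\Lambda)=-\varrho|\nabla\varphi|^2 .$$

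The coefficient in the first equation converges uniformly to a smooth positive function. So $\nabla\varphi$ is bounded in $L^s_{\rm loc}$ for every finite $s$.

The difference $\tau=\varrho-\sqrt{I-\Lambda}$ then solves $-\Delta\tau+pb\tau=\omega$. Here $b$ lies locally between positive constants, and $\omega$ is bounded in $L^s_{\rm loc}$. Kato's inequality gives $(-\Delta+cp)|\tau|\le|\omega|$. The resolvent $(-\Delta+cp)^{-1}$ has $L^s$ norm $1/(cp)$, and boundary contributions decay exponentially in $\sqrt p$. Therefore $p\tau$ is bounded in $L^s_{\rm loc}$, and $\varrho$ is bounded in $W^{2,s}_{\rm loc}$.

Schauder estimates now give $\varphi\to\varphi_0$ in $C^1_{\rm loc}$, modulo constants. The limit has winding number $n_j$ and satisfies

$$\nabla\cdot(I\nabla\varphi_0)=0,\qquad \int I|\nabla\varphi_0|^2<\infty .$$

*Step 2: the limiting phase near $P_j$.* Let $\vartheta=\pm\arg R$, with the sign chosen so that it winds once positively. By Lemma 1, $I\asymp\rho^2$ and $\partial_\theta\vartheta\ge c>0$ near $P_j$. The function $h=\varphi_0-n_j\vartheta$ is single-valued. It solves $\nabla\cdot(I\nabla h)=0$ and has finite weighted energy.

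A cutoff removing the disc $\rho<t$ costs only $\int I|\nabla\chi|^2=O(t^2)$. We may therefore test the equation with $\min((h-M)_+,1)$, where $M$ is the maximum of $h$ on a surrounding circle. This, and the same argument for $-h$, shows that $h$ obeys the maximum principle across the puncture.

After rescaling, the equation is uniformly elliptic on dyadic annuli. Harnack's inequality on circles then reduces the oscillation of $h$ by a fixed factor each time the radius is halved. Interior gradient estimates give $\rho|\nabla h|\to0$ as $\rho\to0$.

We can thus choose a disc $B$ about $P_j$, of radius less than $\epsilon$ and disjoint from all the $T_i$, with the following property for large $p$. On $\partial B$ the phase of $\psi$ is strictly monotone, with nonzero derivative, if $n_j=\pm1$. It oscillates by less than $\pi$ if $n_j=0$.

*Step 3: nodal domains.* We use the reflection argument of Bauman, Carlson and Phillips [16]. Put $u_\alpha=\operatorname{Im}(e^{-i\alpha}\psi)$. Suppose a component of $\{u_\alpha\ne0\}\cap\bar B$ misses $\partial B$. Reversing the sign of $u_\alpha$ on it changes neither $F$ nor any $N_i$, so it produces another element of $\mathcal M$. But solutions of (3) are real analytic, and these two distinct solutions agree outside $B$. Hence every component meets $\partial B$.

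If $n_j=0$, some $u_\alpha$ is positive on $\partial B$. It is then nonnegative in $B$, and positive by the strong maximum principle. So $\psi$ has no zero in $B$.

If $n_j=\pm1$, each $u_\alpha$ has one positive arc and one negative arc on $\partial B$. It therefore has exactly two nodal domains in $\bar B$. At an interior zero with $\nabla u_\alpha=0$, the leading Taylor term would be a harmonic polynomial of degree at least two. There would then be at least four sectors of alternating sign, and the Jordan curve theorem would force a third domain. Thus $\nabla u_\alpha\ne0$ on the zero set of $u_\alpha$, for every $\alpha$.

*Step 4: counting.* By Step 3, all zeros of $\psi$ in $B$ are nondegenerate. Consider the current $\mathbf j=\operatorname{Im}(\bar\psi\nabla\psi)$. At a point where $\psi\neq0$ it equals $|\psi|\nabla u_\alpha\ne0$, with $\alpha$ the phase at that point.

Near a zero of $\psi$, taken as the origin, $\mathbf j=\det(D\psi)\,(-y,x)+O(r^2)$. Its index is $+1$, whichever sign the charge has. On $\partial B$ the tangential component of $\mathbf j$ never vanishes, so the indices sum to one. Hence $B$ contains exactly one zero, and its charge is $n_j$. ∎

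The limiting separations are explicit. For $m=5$ and charges $(0,1,0,1,0)$, the two singularities approach the distance

$$d=2f\cos\nu_2 .$$

With $t=\pi/2-\nu$, Mathieu's equation reads $Y''+(a_5+2e\cos2t)Y=0$. At $e=5$ the tabulated characteristic value is $a_5\approx25.55$. The coefficient then lies between $29.5$ and $35.6$ for $0\le t\le0.58$. Sturm comparison puts the first positive zero between $0.526$ and $0.58$, so $1.00f<d<1.10f$.

This is close to the value $d=f$ inferred in [2] at $p=10$, $e=5$ as $\lambda\to0$, which suggests that pinning at the beam's own zeros explains that observation. For our family, however, $d=f$ is not a general law: $d/f\to2\sin(\pi/5)\approx1.18$ as $e\to0$.

## 5. Stability analysis

Equation (1) is globally well posed in $H^1$ and conserves $F$ [17].

**Theorem 3.** *Each set $\mathcal M$ of Section 4 is orbitally stable. That is, for every $\epsilon>0$ there is $\delta>0$ such that $\operatorname{dist}_{H^1}(q(0),\mathcal M)<\delta$ implies $\operatorname{dist}_{H^1}(q(z),\mathcal M)<\epsilon$ for all $z$. No symmetry is required of the perturbation.*

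*Proof.* We follow Cazenave and Lions [18]. Take inputs $q_k(0)$ approaching $\mathcal M$. Conservation of $F$ keeps $q_k(z)$ in $\Sigma$. Each $N_i(q_k(z))$ is continuous in $z$ and stays within $1/4$ of an integer, so $q_k(z)$ remains in $\mathcal C$. For any distances $z_k$, the fields $q_k(z_k)$ therefore form a minimizing sequence in $\mathcal C$. Every such sequence approaches $\mathcal M$ in $H^1$. ∎

At the threshold the situation is reversed.

**Theorem 4.** *Assume (H). For every sufficiently large $p$, all fundamental vortices with $\lambda$ close enough to $\lambda_{cr}$ are linearly unstable: the linearized equation has an eigenvalue with positive real part.*

*Proof.* Let $u$ be the dipole at $\lambda_{cr}$, and put $L_+=L+2u^2$. A perturbation $(\phi_1+i\phi_2)e^{i\lambda z}$, with $\phi_1,\phi_2$ real, obeys

$$\partial_z\phi_1=L\phi_2,\qquad \partial_z\phi_2=-L_+\phi_1. \tag{13}$$

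The essential spectra of $L$ and $L_+$ begin at $\lambda_{cr}>0$.

*Step 1: $L_+$ is strictly positive for large $p$.* Suppose that, along a sequence $p\to\infty$, its lowest eigenvalue $\kappa$ is nonpositive. Let $\phi>0$ be the eigenfunction, with maximum $\phi(P)=1$. At this maximum $W(P)\le\kappa\le0$. By (10) and (H), the points $P$ are bounded and stay away from the origin. So $L\ge0$ on discs of a fixed radius about them.

Choose the local length

$$\ell^{-2}=|W(P)|+|\nabla W(P)|^{2/3}+\sqrt p .$$

By Taylor's formula, along a subsequence $\ell^2W(P+\ell X)$ converges to a polynomial $W_\infty$ of degree at most two. There are two cases.

- If $p\ell^4\to0$, then $W_\infty$ is affine and not identically zero, with $W_\infty(0)\le0$.
- Otherwise $\nabla I(P)\to0$ and $I(P)\to\Lambda_c$. Then $P$ tends to a saddle, and the Hessian of $W_\infty$ has a negative eigenvalue.

In both cases $W_\infty$ lies below a fixed negative constant on arbitrarily large discs. Hence $-\frac12\Delta+W_\infty$ is not nonnegative.

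Using Lemma 2, pass to the limits $\ell u\to\Psi$, $\phi\to\Phi$ and $\ell^2\kappa\to\kappa_\infty\le0$, where $0<\Phi\le1$. The operator $L_\infty=-\frac12\Delta+W_\infty+\Psi^2$ is nonnegative, and $(L_\infty+2\Psi^2)\Phi=\kappa_\infty\Phi$. Testing $L_\infty\geq0$ with $\chi_k\Phi$ gives

$$\int(2\Psi^2-\kappa_\infty)\chi_k^2\Phi^2\le\tfrac12\int|\nabla\chi_k|^2\to0 .$$

So $\Psi\equiv0$, and therefore $-\frac12\Delta+W_\infty=L_\infty\ge0$. This is a contradiction.

*Step 2: the dipole is unstable.* The zero mode $u$ changes sign, so $L$ has a negative eigenvalue. The bottom of the spectrum of $L+sL_+^{-1}$ is continuous in $s$ and is negative at $s=0$. It is nonnegative at $s=p^2$, because $L\ge L_+-2p$ and $L_++p^2L_+^{-1}\ge2p$. It therefore vanishes at some $s=\sigma^2>0$.

This zero lies below the essential spectrum, so it is an eigenvalue: $L\phi_2=-\sigma^2L_+^{-1}\phi_2$ for some $\phi_2\ne0$. Setting $\phi_1=-\sigma L_+^{-1}\phi_2$ gives a solution of (13) that grows like $e^{\sigma z}$, with $\sigma>0$.

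*Step 3: the vortex inherits the instability.* The essential spectrum of (13) lies on the imaginary axis, so $\sigma$ is an isolated eigenvalue of finite multiplicity. By Proposition 1, $\psi_\lambda\to u$ uniformly as $\lambda\to\lambda_{cr}$. The linearizations about $\psi_\lambda$ and $u$ thus differ by a bounded operator whose norm tends to zero. Isolated eigenvalues persist under such perturbations [19, Ch. IV], so one remains near $\sigma$. ∎

The mechanism is the familiar instability of the out-of-phase state in a bosonic Josephson junction [20], with the saddles acting as weak links. Since (H) holds for $m=5$ and small $e>0$, Theorem 4 disproves the general statement in [2] that sufficient depth stabilizes the fundamental vortex throughout its existence domain.

## 6. Discussion and conclusions

Two features of the lattice control its vortices. The saddles of the bright ring fix the threshold of the fundamental vortex, which is born unstable. At any fixed level below the saddles, a deep enough lattice supports nonlinearly stable vortices of every charge. The zeros of the Mathieu beam fix the unfolding: for every ellipticity, all $3^m$ patterns of charges $0,\pm1$ on these zeros are realized by stable solitons. Theorems 1 and 4 use only the smoothness, symmetry and decay of $I$ together with (H), so they apply to other elliptic rings as well.

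The scope of these results has limits. They are asymptotic in the depth and do not certify the particular value $p=10$. Condition (H) has been verified here only for small $e$, although Theorems 1(i), 2 and 3 do not require it. Stability is proved for the compact sets $\mathcal M$, and singularities are counted only in the core. We have not shown that $E$ is an interval, or that the stable charge-one state of the Corollary coincides with the fundamental vortex.
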